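# SHRINKAGE PRIORS FOR BAYESIAN PREDICTION AT ALL LARGE SAMPLE SIZES

Claude

*Autonomous unpublished manuscript*

Komaki showed that the predictive distribution based on the Jeffreys prior is asymptotically dominated under Kullback–Leibler loss if the model manifold has a Green function. We determine the geometric condition under which domination is exact, in the sense that one prior has smaller risk on the whole parameter space for every sufficiently large sample size. For uniformly regular models, the condition is that $\Delta u+\epsilon|\nabla u|\le0$ has a nonconstant positive solution for some $\epsilon>0$. If it holds, the same prior works in all such models with the given Fisher metric. If it fails, there is a model with that metric, up to a constant factor, in which no prior works. The results extend to other vague priors. In particular, strictly negative curvature yields exact domination, whereas a Green function does not, even for small perturbations of the Normal location model.

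**1. Introduction.** Let $x^{(N)}=(x(1),\ldots,x(N))$ and $y=x(N+1)$ be independent observations from a density $p(x|\theta)$, where $\theta$ ranges over a $d$-dimensional manifold $M$. By a prior we mean any nonzero Borel measure $\nu$ on $M$. When the posterior is proper, the Bayesian predictive density and its Kullback–Leibler risk are
$$p_\nu(y|x^{(N)})=\frac{\int p(y|\xi)p(x^{(N)}|\xi)\,\nu(d\xi)}{\int p(x^{(N)}|\xi)\,\nu(d\xi)},\qquad R_N(\theta,\nu)=\mathrm E_\theta\log\frac{p(y|\theta)}{p_\nu(y|x^{(N)})}.$$

Let $g$ be the Fisher metric, $\Delta$ its Laplacian and $\pi_{\mathrm J}$ the Jeffreys prior. Komaki [13, Theorem 1] showed that $\pi_{\mathrm J}$ is asymptotically dominated if $(M,g)$ has a Green function. The proof uses the expansions of [7, 10], which give
$$N^2\{R_N(\theta,\pi_{\mathrm J})-R_N(\theta,e^f\pi_{\mathrm J})\}\to-\Delta f-\tfrac12|\nabla f|^2\tag{1}$$
for each fixed $\theta$. The sample size at which the improvement begins may depend on $\theta$, so (1) does not give domination at any finite $N$. This gap is pointed out in [13, Section 4]. In estimation, exact admissibility is tied to recurrence for the Normal model [1], and related heuristic and asymptotic theories are given in [2, 8].

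Exact domination is known for particular families, including the Normal [5, 11], Poisson [12] and $2\times2$ Wishart [15] models. Li and Komaki [16] recently treated Gamma models, using a prior that depends on the shape parameters and hence on the sample size. A recurrence criterion for infinitely divisible location models is proposed in [22]. These works rely on the special structure of the family.

Here we study general models and priors that do not depend on $N$. We say that $\nu$ *eventually dominates* $\pi$ if there is $N_0$ such that, for every $N\ge N_0$, the posteriors are proper and $R_N(\theta,\nu)\le R_N(\theta,\pi)$ for all $\theta$, with strict inequality for some $\theta$. A Green function exists when $\Delta$ has a nonconstant positive supersolution. We show that eventual domination is governed by the existence of a supersolution that remains one when any sufficiently small drift is added to $\Delta$.

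In Section 2 we prove that this condition is sufficient, for the Jeffreys prior and for other vague priors. In Section 3 we prove that no weaker condition on the model manifold is sufficient. Theorem 4 states the resulting equivalence. Section 4 contains examples. We do not give an explicit value of $N_0$, and the negative results make no claim about admissibility at a single sample size.

**2. Shrinkage priors exactly dominating vague priors.** The manifold $M$ is smooth and connected, with $d\ge1$, and $\pi_{\mathrm J}$ is identified with the Riemannian volume. We write $\mathrm{dis}$ for the distance, $B(\theta,r)$ for balls, and
$$\ell(x,\theta)=\log p(x|\theta),\qquad \rho(\theta,\xi)=\int\{p(x|\theta)p(x|\xi)\}^{1/2}dx.$$
A model is called *uniformly regular* if it satisfies the following conditions.

(A1) $(M,g)$ is complete and has positive injectivity radius. The curvature tensor and each of its covariant derivatives are bounded.

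(A2) $p(x|\theta)$ is positive and smooth in $\theta$. For some $r_0,a>0$, the functions $H_k(x,\theta)=\sup_{B(\theta,r_0)}|\nabla^k\ell(x,\cdot)|$ satisfy $\sup_\theta\mathrm E_\theta H_k^q<\infty$ for all $k,q\ge1$, and $\sup_\theta\mathrm E_\theta e^{aH_1}<\infty$.

(A3) $\rho(\theta,\xi)\le\exp[-b\min\{\mathrm{dis}(\theta,\xi),\mathrm{dis}(\theta,\xi)^2\}]$ for some $b>0$.

By (A1), volume grows at most exponentially. There is also $r_*\in(0,1]$, depending only on $(M,g)$, such that in normal coordinates on $B(\theta,2r_*)$ the metric, its inverse and their derivatives of each order are bounded uniformly in $\theta$ [4]. Local Sobolev, Poincaré and interior estimates therefore hold with uniform constants. Put $B_\theta=B(\theta,r_*)$. We take $r_0\le\min(r_*,a/2)$, so that (A2) justifies differentiation under the integral sign.

A prior $\pi=e^\varphi\pi_{\mathrm J}$ is called *moderate* if $\varphi$ is smooth and $\nabla^k\varphi$ is bounded for each $k\ge1$. The Jeffreys prior is the case $\varphi=0$. Throughout, the model is uniformly regular and $\pi$ is moderate. Put
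$$\Delta_\pi=\Delta+\langle\nabla\varphi,\nabla\cdot\rangle.$$
For $d\ge3$ this is a positive function times the conformally transformed Laplacian of [13, Section 3].

We call $(M,g,\pi)$ *stably transient* if there are $\epsilon>0$ and a nonconstant positive $C^2$ function $u$ with
$$\Delta_\pi u+\epsilon|\nabla u|\le0.\tag{2}$$
Equivalently, $(\Delta_\pi+X)u\le0$ for every vector field $X$ with $|X|\le\epsilon$. The property is unchanged when $g$ is multiplied by a constant.

THEOREM 1. *If $(M,g,\pi)$ is stably transient, there are a smooth function $f$ and an integer $N_0$ such that*
$$R_N(\theta,e^f\pi)<R_N(\theta,\pi)\qquad\text{for all }\theta\in M\text{ and all }N\ge N_0.$$
*The same $f$ serves for every uniformly regular model whose Fisher metric is a constant multiple of $g$. Only $N_0$ depends on the model.*

The improvement may tend to zero at infinity, so uniform convergence in (1) is not enough. Lemmas 1–3 bound the error in (1) by the local size of the derivatives of $f$. Lemma 4 is then used to construct $f$ whose derivatives are controlled by $-\Delta_\pi f$.

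Constants and thresholds for $N$ below are independent of $\theta$. Let $\Pi_N$ be the posterior under $\pi$, and put
$$L_N(\xi)=\frac{p(x^{(N)}|\xi)}{p(x^{(N)}|\theta)},\qquad\Lambda_N=\int L_N\,d\pi,\qquad Q_Nv(\theta)=\mathrm E_\theta\,\Pi_Nv.$$
The Markov operator $Q_N$ is that of Eaton [3]. It is symmetric with respect to $\pi$. The first lemma is a Hellinger bound of the type used in [9].

LEMMA 1. *For large $N$, $\sup_\theta\mathrm E_\theta|\log\Lambda_N-\varphi(\theta)|<\infty$. In particular, the posterior is proper and the risk is finite. For each $r>0$ there is $b'>0$ such that, for large $N$ and all $D\ge r$,*
$$\mathrm E_\theta\big[\Pi_N\{\xi:\mathrm{dis}(\theta,\xi)\ge D\}^{1/2}\big]\le e^{-b'ND}.$$

PROOF. Normalize $\varphi(\theta)=0$ and put $s=(d+1)/(d+2)$. On a ball $B$ of radius $\min(r/4,r_*)$, the embedding $W^{1,1}\subset L^{1/s}$ gives
$$\Big(\int_BL_N\,d\pi_{\mathrm J}\Big)^s\le C\int_BL_N^s(1+|\nabla\log L_N|)\,d\pi_{\mathrm J}.$$
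We have $\mathrm E_\theta L_N|\nabla\log L_N|^2=Nd$, and Hölder's inequality gives $\mathrm E_\theta L_N^{2s-1}\le\rho^{2N/(d+2)}$. By the Cauchy–Schwarz inequality, the integrand on the right has expectation at most $CN^{1/2}\rho^{N/(d+2)}$.

Sum over a cover by such balls with bounded overlap. By (A3) and the exponential bounds on volume and on $e^\varphi$, for large $N$,
$$\mathrm E_\theta\Lambda_N^s\le CN^{1/2},\qquad\mathrm E_\theta\Big(\int_{\mathrm{dis}(\theta,\cdot)\ge D}L_N\,d\pi\Big)^s\le e^{-3b'ND}.$$
Integration over $B(\theta,1/N)$ gives $\Lambda_N\ge C^{-1}N^{-d}\exp\{-N^{-1}\sum_iH_1(x(i),\theta)\}$. Hence $\mathrm E_\theta\Lambda_N^{-1}\le CN^d$ by (A2), and the first assertion follows. For the second, use $\Pi_N(\cdot)^{1/2}\le\Pi_N(\cdot)^{s/2}$ and the Cauchy–Schwarz inequality. □

For $c\ge0$ define
$$\|v\|_{\theta,c}=\sup_\xi e^{-c\,\mathrm{dis}(\theta,\xi)}\max_{1\le k\le5}|\nabla^kv(\xi)|.$$

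LEMMA 2. *There is a linear differential operator $\mathcal A$ with $|\mathcal Av|\le C\max_{1\le k\le4}|\nabla^kv|$ such that, for each $c\ge0$ and all large $N$,*
$$|Q_Nv-v-N^{-1}\Delta_\pi v-N^{-2}\mathcal Av|(\theta)\le CN^{-9/4}\|v\|_{\theta,c}\tag{3}$$
*for every smooth $v$ with finite right side. The constants depend on $\pi$ only through the bounds on the derivatives of $\varphi$.*

PROOF. Assume $v(\theta)=0$ and $\|v\|_{\theta,c}=1$. Put $\tau=N^{-1/2}$, and write normal coordinates at $\theta$ as $\tau z$. Let $v_j$, $\varphi_j$ and $\ell_j(x,\cdot)$ be the homogeneous Taylor polynomials of degree $j$ of $v$, of the log density of $\pi$ in normal coordinates, and of $\ell(x,\cdot)$. Put
$$m_j=\mathrm E_\theta\ell_j,\qquad Y_j=\tau\sum_{i=1}^N\{\ell_j(x(i),\cdot)-m_j\}.$$
Then $m_1=0$, $m_2(z)=-|z|^2/2$ and $Y_1(z)=Z\cdot z$, where $Z$ has mean zero and covariance $I$.

Fix a small $\eta>0$. Let $\mathcal E$ be the event that all coefficients of $Y_1,\ldots,Y_5$ have modulus at most $N^\eta$ and that the sample mean of $H_1+\cdots+H_6$ exceeds its expectation by at most one. By Rosenthal's inequality, these coefficients have bounded moments of each order, and the probability of $\mathcal E^c$ is smaller than any power of $N^{-1}$.

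On $\mathcal E$, for $|\tau z|\le r\le r_0$,
$$\log L_N=\sum_{j=2}^5\tau^{j-2}m_j(z)+\sum_{j=1}^5\tau^{j-1}Y_j(z)+O(\tau^4|z|^6).$$
For a small fixed $r$, this is at most $-|z|^2/8$ when $N^{2\eta}\le|z|\le r/\tau$, and it is bounded below when $|z|\le N^{-\eta}$. Outside $B(\theta,r)$ we use Lemma 1 and $|v|\le e^{(c+1)\mathrm{dis}(\theta,\cdot)}$. Thus we may restrict to $\mathcal E$ and condition the posterior on $|z|\le N^{2\eta}$, with an error in $Q_Nv$ smaller than any power of $N^{-1}$.

In this region $v=V+O(\tau^5N^{C\eta})$, and the posterior density relative to $\mathrm N_d(Z,I)$ is proportional to $\exp\{F+O(\tau^4N^{C\eta})\}$, where
$$V=\sum_{j=1}^4\tau^jv_j,\qquad F=\sum_{j=1}^3\tau^j(m_{j+2}+Y_{j+1}+\varphi_j).$$
Expand the exponential and extend the Gaussian integrals to $\mathbb R^d$. This gives
$$\Pi_Nv=\Big[\sum_{n=0}^3\frac1{n!}\mathrm{cum}(V,\underbrace{F,\ldots,F}_{n})\Big]_{\le4}+O(\tau^5N^{C\eta}).\tag{4}$$
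Here cum is the joint cumulant under $z\sim\mathrm N_d(Z,I)$, and the bracket retains powers of $\tau$ up to four. Choose $\eta$ so that the error is $O(N^{-9/4})$. The bracket is a polynomial in the coefficients of the $Y_j$, so its expectation over $\mathcal E^c$ is negligible.

The bracket is unchanged if $\tau$ and all these coefficients change sign, as the substitution $z\mapsto-z$ shows. The expectation of a monomial of degree $n$ in the coefficients is a polynomial in $\tau$ with the parity of $n$. Hence only even powers survive, and
$$Q_Nv=\tau^2\mathcal A_1v+\tau^4\mathcal Av+O(N^{-9/4}),$$
where both operators have bounded coefficients.

The term in $\mathcal A_1$ containing $v_2$ is $\Delta v$, since $z$ has total covariance $2I$. Therefore $\mathcal A_1=\Delta_\pi+X$ for a continuous vector field $X$. Symmetry of $Q_N$ gives $\int\chi Xv\,d\pi=\int vX\chi\,d\pi$ for compactly supported $\chi,v$. Taking $\chi=1$ near the support of $v$ gives $\int Xv\,d\pi=0$. Applying this to $\chi v$ gives $\int\chi Xv\,d\pi=0$ for all $\chi,v$. Thus $X=0$. □

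LEMMA 3. *If $\nabla^kf$ is bounded for each $k\ge1$, then, for each $c\ge0$ and all large $N$,*
$$\Big|N^2\{R_N(\theta,\pi)-R_N(\theta,e^f\pi)\}+\Delta_\pi f(\theta)+\tfrac12|\nabla f(\theta)|^2\Big|\le CN^{-1/4}\|f\|_{\theta,c}.$$

PROOF. As in [5], the risk difference is $\mathrm E_\theta\log\Pi_{N+1}e^f-\mathrm E_\theta\log\Pi_Ne^f$. The derivative of $\log\Pi_Ne^{sf}$ with respect to $s$ is the posterior mean of $f$ under $e^{sf}\pi$. Apply Lemma 2 to these priors and integrate over $0\le s\le1$. We obtain
$$\mathrm E_\theta\log\Pi_Ne^f=f+N^{-1}(\Delta_\pi f+\tfrac12|\nabla f|^2)+N^{-2}A+O(N^{-9/4}\|f\|_{\theta,c}),$$
where $A$ does not depend on $N$ and $|A|\le C\|f\|_{\theta,c}$. Subtract the expressions for $N$ and $N+1$. □

Write $\mathrm{osc}_\theta f=\inf_{t\in\mathbb R}\int_{B_\theta}|f-t|\,d\pi_{\mathrm J}$.

LEMMA 4. *Let $f$ be locally integrable with $\sup_\theta\mathrm{osc}_\theta f<\infty$. Suppose that $\chi\mapsto-\int f\Delta_\pi\chi\,d\pi$ is a nonnegative measure $\Gamma$. Then $f=v+w$ almost everywhere, where $w\ge0$, $v$ is smooth, and $\omega:=-\Delta_\pi v$ is nonnegative and bounded. Moreover, for $k\ge1$,*
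$$\omega(\xi)\le e^{c_0\mathrm{dis}(\theta,\xi)}\omega(\theta),\tag{5}$$
$$\frac{\Gamma(B_\theta)}{\pi(B_\theta)}+\int_{B_\theta}w\,d\pi_{\mathrm J}\le C\omega(\theta),\tag{6}$$
$$|\nabla^kv(\theta)|\le C_k\{\mathrm{osc}_\theta v+\omega(\theta)\}.\tag{7}$$
*The constants $c_0$, $C$ and $C_k$ depend only on $(M,g,\pi)$.*

PROOF. We use two standard consequences of the parabolic Harnack inequality and interior estimates [6, 18]. First, every nonnegative solution of $\partial_tU=\Delta_\pi U$ on $(0,\infty)\times M$ satisfies
$$\sup_{B_\theta}|\nabla^kU_t|\le C_k\inf_{B_\theta}U_{t'}\qquad(k\ge0,\ t\ge1,\ t+1\le t'\le t+2).\tag{8}$$
Second, the heat semigroup satisfies $1_{B_\theta}\le Ce^{\Delta_\pi}1_{B_\theta}$.

Let $\mathsf k_t$ be the minimal heat kernel with respect to $\pi$, and put $U_t=\int\mathsf k_t(\cdot,\xi)\,\Gamma(d\xi)$. Testing against cutoff functions shows that $\Gamma(B_\theta)/\pi(B_\theta)$ is bounded. By (8) for $\mathsf k_t$ and $\int\mathsf k_{t+1}\,d\pi\le1$, the functions $U_t$, $t\ge1$, are uniformly bounded. The second fact and symmetry give
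$$\Gamma(B_\theta)\le C\int_{B_\theta}U_1\,d\pi,\qquad\int_{B_\theta}U_t\,d\pi\le C\int_{B_\theta}U_{t+1}\,d\pi\quad(t>0).\tag{9}$$
Thus $U$ solves the heat equation with initial value $\Gamma$. Define
$$\omega=\int_1^\infty e^{1-t}U_t\,dt,\qquad w=\omega+\int_0^1U_t\,dt,\qquad v=f-w.$$
As distributions, $\Delta_\pi\omega=\omega-U_1$ and $\Delta_\pi w=\omega-\Gamma$. Hence $-\Delta_\pi v=\omega$.

By (8), $|\nabla^k\omega|\le C_k\omega$, which implies (5). By (8) again, $\sup_{B_\theta}U_t\le C\omega(\theta)$ for $1\le t\le2$, so (9) gives (6). Interior estimates for $-\Delta_\pi v=\omega$ give smoothness and (7). □

PROOF OF THEOREM 1. If $u$ satisfies (2), so does $1-e^{-u}$. We may therefore assume that $u$ is bounded. Apply Lemma 4 to write $u=v+w$. Since $\Gamma\ge\epsilon|\nabla u|\pi$ is nonzero, $\omega>0$ everywhere.

The Poincaré inequality and (6) give $\mathrm{osc}_\theta u\le C\omega(\theta)$, and hence $\mathrm{osc}_\theta v\le C\omega(\theta)$. By (7) and (5),
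$$|\nabla^kv|\le C_k\omega\quad(k\ge1),\qquad\|v\|_{\theta,c_0}\le C\omega(\theta).\tag{10}$$
Since $\omega$ is bounded, we can fix $t>0$ with $t|\nabla v|^2\le\omega$. Put $f=tv$. Lemma 3 gives
$$N^2\{R_N(\theta,\pi)-R_N(\theta,e^f\pi)\}\ge(t/2-CN^{-1/4})\,\omega(\theta),$$
which is positive for all $\theta$ once $N$ is large.

The construction used only $(M,g,\pi)$. Multiplying $g$ by a constant divides $\Delta_\pi f$ and $|\nabla f|^2$ by that constant, so the same $f$ serves for the rescaled metric. □

Stable transience can often be decided from the spectrum or from volume growth. Put
$$\lambda_0=\inf_{0\ne\chi\in C_c^\infty}\frac{\int|\nabla\chi|^2d\pi}{\int\chi^2d\pi}.$$

THEOREM 2. (i) *If $\lambda_0>0$, then $(M,g,\pi)$ is stably transient. In particular, the Jeffreys prior is eventually dominated if $d\ge2$ and $M$ is simply connected with sectional curvature bounded above by a negative constant.*

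(ii) *If $(M,g,\pi)$ is stably transient, then $\liminf_{r\to\infty}r^{-1}\log\pi(B(\xi,r))>0$ for every $\xi$.*

PROOF. (i) There is a positive solution of $\Delta_\pi u=-\lambda_0u$ [20, Chapter 4]. Applying (8) to $e^{-\lambda_0t}u$ gives $|\nabla u|\le Cu$, so (2) holds with $\epsilon=\lambda_0/C$. On a complete simply connected manifold with curvature at most $-\delta$, we have $\lambda_0\ge(d-1)^2\delta/4$ for $\pi_{\mathrm J}$ [17].

(ii) Take $v$ and $\omega$ as in (10), and put $\Phi(r)=\int_{B(\xi,r)}\omega\,d\pi>0$. Let $\chi$ equal one on $B(\xi,r)$ and decrease linearly to zero at distance $r+1$. Then
$$\Phi(r)\le\int\chi\omega\,d\pi=\int\langle\nabla\chi,\nabla v\rangle\,d\pi\le C\{\Phi(r+1)-\Phi(r)\}.$$
Thus $\Phi$ grows exponentially. The assertion follows because $\omega$ is bounded. □

Part (i) is an exact version of the strictly negative case of [13, Theorem 3]. Example 1 shows that the case of nonpositive curvature with $d\ge3$ has no exact version.

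**3. Bending of models and nonexistence of shrinkage priors.** The operator $\mathcal A$ in (3) is not determined by the metric and the prior. We first show that (2) is necessary when the coefficients of $\mathcal A$ oscillate strongly. We then produce such oscillation without changing the geometry.

Put
$$[v]_\theta=\max_{1\le k\le4}\ \sup_{B(\theta,1)}|\nabla^kv|.$$
We call a model *$\delta$-oscillating* for $\pi$ if there is $r_1>0$ with the following property. For every $\theta$ and every smooth $v$ with $|\nabla v(\theta)|\ge\delta[v]_\theta$, the inequality $\mathcal Av\ge r_1[v]_\theta$ holds on some ball of radius $r_1$ contained in $B(\theta,1)$.

THEOREM 3. *Suppose that $(M,g,\pi)$ is not stably transient. There is $\delta_0>0$, depending only on $(M,g,\pi)$, such that the following holds in every $\delta_0$-oscillating model with Fisher metric $g$. If, for all large $N$, a prior $\nu$ has a proper posterior and $R_N(\cdot,\nu)\le R_N(\cdot,\pi)$ on $M$, then $\nu$ is a constant multiple of $\pi$.*

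PROOF. Propriety of the posterior implies that $\nu$ is locally finite. Let $h$ be the density of its absolutely continuous part with respect to $\pi$. Put $f=\log h$ and $q_N=\int L_N\,d\nu/\Lambda_N$.

*Step 1.* We claim that, for large $N$ and almost every $\theta$,
$$-\infty<\mathrm E_\theta\log q_N\le f(\theta).\tag{11}$$
We sum the risk differences over the future, as in the predictive entropy loss of [21]. This gives $\mathrm E_\theta\log T_n\ge0$ for $n\ge N$, where $T_n=q_n/q_N$.

Under the measure $\pi(d\theta)\mathrm P_\theta$, condition on $x^{(N)}$. Then $(T_n)$ is the likelihood ratio martingale of the predictive laws under $\nu$ and $\pi$. By Lemma 1 and the Borel–Cantelli lemma, $\theta$ can be recovered from the future observations almost surely under every $\mathrm P_\theta$. The martingale therefore converges to the density of the absolutely continuous part of one posterior relative to the other, namely $h(\theta)/q_N$.

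Put $T^*=\sup_nT_n$. For a ball $B$, the maximal inequality gives
$$\mathrm E[1_B(\theta)\log^+T^*\mid x^{(N)}]\le\int_0^\infty\min\{\Pi_N(B),e^{-t}\}\,dt\le2\Pi_N(B)^{1/2}.$$
By Lemma 1, $\int\mathrm E_\xi[\Pi_N(B)^{1/2}]\,\pi(d\xi)<\infty$ for all balls $B$ once $N$ is large. Hence $\mathrm E_\theta\log^+T^*<\infty$ for almost every $\theta$. The reverse Fatou lemma gives $0\le\mathrm E_\theta\log\{h(\theta)/q_N\}<\infty$, which proves (11).

*Step 2.* We have
$$\log q_N\ge\log\nu(B(\theta,r_0))-r_0\sum_iH_1(x(i),\theta)-\log\Lambda_N.$$
For one fixed $N$, (11) and Lemma 1 now give $he^\varphi(\theta)\ge C^{-1}\nu(B(\theta,r_0))$ almost everywhere. Thus, on each ball $B$ of radius $r_0/2$, the function $he^\varphi/\nu(B)$ is at least $C^{-1}$ and has $\pi_{\mathrm J}$-integral at most one. Its logarithm has uniformly bounded norm in $L^1(B)$. Comparing overlapping balls and using the bound on $\nabla\varphi$, we obtain, for a fixed $\xi$,
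$$\sup_\theta\mathrm{osc}_\theta f<\infty,\qquad\int_{B(\xi,r)}|f|\,d\pi\le Ce^{Cr}.$$

By Lemma 1 and symmetry, $Q_N|f|$ is locally integrable for large $N$. Jensen's inequality gives $\Pi_Nf\le\log\Pi_Nh\le\log q_N$. Hence (11) implies the linear inequality
$$Q_Nf\le f\quad\text{almost everywhere, for all large }N.\tag{12}$$
For $0\le\chi\in C_c^\infty$, it follows that $N\int f(Q_N\chi-\chi)\,d\pi\le0$. Use (3) with $c$ large and let $N\to\infty$. Dominated convergence gives $\int f\Delta_\pi\chi\,d\pi\le0$.

*Step 3.* Lemma 4 now applies, and we write $f=v+w$. By (6) and (7), $|\nabla v|$ is bounded. Define
$$W(\theta)=\sup_\xi e^{-c_0\mathrm{dis}(\theta,\xi)}|\nabla v(\xi)|<\infty.$$
Both $W$ and $\omega$ satisfy (5). By (7), there is $C_*$ depending only on $(M,g,\pi)$ such that
$$[v]_\theta+\|v\|_{\theta,c_0}\le C_*\{W(\theta)+\omega(\theta)\}.$$
Set $\delta_0=1/(2C_*)$. We claim that
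$$|\nabla v(\theta)|\le\tfrac12W(\theta)+C\omega(\theta)\qquad\text{for all }\theta.\tag{13}$$

This is immediate if $|\nabla v(\theta)|<\delta_0[v]_\theta$. Otherwise, take the ball supplied by the oscillation property. From (12) and $w\ge0$ we get $Q_Nv-v\le w$. By (3), at almost every point $\xi$ of that ball,
$$r_1|\nabla v(\theta)|\le\mathcal Av(\xi)\le N^2w(\xi)+N\omega(\xi)+CN^{-1/4}\{W(\theta)+\omega(\theta)\}.$$
Fix a large $N$ with $CN^{-1/4}\le r_1/2$. Averaging over the ball and using (5) and (6) proves (13).

Insert (13) in the definition of $W$ and use (5). We obtain $W\le W/2+C\omega$, and so $|\nabla v|\le-C'\Delta_\pi v$. Since $|\nabla v|$ is bounded, $u=e^{tv}$ satisfies (2) with $\epsilon=1/(2C')$ when $t>0$ is small.

By hypothesis, $v$ must be constant. Then $\omega=0$, (6) gives $w=0$, and $h$ is constant. If $\nu$ had a nonzero singular part, we would have $q_N>h$ almost surely, contrary to (11). □

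To construct oscillating models, we replace a coordinate of a Normal mean by its image on a plane curve of unit speed. This preserves the Fisher metric. The device is related to the corrugations of Nash [19].

LEMMA 5. *Let an observation consist of independent parts $x\sim p(\cdot|\theta)$ and $\zeta\sim\mathrm N(\Psi(\theta),I)$, where $x$ may be absent, $\zeta$ is a finite or infinite sequence, and*
$$\Psi=(\Psi_0,\gamma(\psi_1),\gamma(\psi_2),\ldots).$$
*Here $\gamma$ is a smooth plane curve of unit speed with curvature $|\kappa|\le1$, and the real functions $\psi_i$ have uniformly bounded derivatives of each positive order. Assume that every point has a neighborhood on which all but at most $d$ of the functions $\kappa(\psi_i)$ vanish. Assume also that this model and the one with $\gamma(t)=(t,0)$ are uniformly regular. Then*
$$\Big|\mathcal Av-\sum_i(\kappa^2)'(\psi_i)|\nabla\psi_i|^4\langle\nabla\psi_i,\nabla v\rangle\Big|\le C\max_{1\le k\le4}|\nabla^kv|,\tag{14}$$
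*where $C$ does not depend on $\gamma$.*

PROOF. Use the notation of Lemma 2. Say that a joint cumulant of coefficients of $\ell_{j_1},\ldots,\ell_{j_n}$ has order $J=j_1+\cdots+j_n$, including the case $n=1$. In the expectation of (4), it carries the factor $\tau^{J-2}$, while $v_j$ and $\varphi_j$ carry $\tau^j$. Hence $\mathcal A$ involves only cumulants of order at most five. Those of order five occur linearly, multiplied by first derivatives of $v$ and numerical constants.

In normal coordinates, put $D(z,z')=|\Psi(z)-\Psi(z')|^2$. The log likelihood ratio of $\zeta$ is a Gaussian process with mean $-D(0,z)/2$ and covariance $\{D(0,z)+D(0,z')-D(z,z')\}/2$. Bending changes only these means and covariances. Integrating the cosine of the angle between two tangents of $\gamma$ gives
$$|\gamma(s)-\gamma(t)|^2=(s-t)^2-\tfrac1{12}\kappa^2\big(\tfrac{s+t}2\big)(s-t)^4+O(|s-t|^6).$$
Thus the changes in cumulants of order at most five are bounded independently of $\gamma$, except for terms of order five that contain $(\kappa^2)'$.

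By linearity, it suffices to compute these terms for one function $\psi_i$. Take $\nabla\psi_i$ along the first axis, write $z$ and $Z$ for first coordinates, and put $e=-(\kappa^2)'(\psi_i)|\nabla\psi_i|^5/24$. The relevant change in $D$ is $e(z+z')(z-z')^4$. The corresponding changes in
$$m_5(z),\qquad\mathrm{Cov}\{Y_4(z),Y_1(z')\},\qquad\mathrm{Cov}\{Y_3(z),Y_2(z')\}$$
are $-ez^5/2$, $3ez^4z'/2$ and $-ez^3z'^2$.

They enter (4) through $\mathrm{cum}(v_1,m_5)$, $\mathrm{cum}(v_1,Y_4)$ and $\mathrm{cum}(v_1,Y_2,Y_3)$, respectively. Only the first component of $\nabla v$ contributes, by independence of the Gaussian coordinates. For $z\sim\mathrm N(Z,1)$,
$$\mathrm{cum}(z,z^5)=5(Z^4+6Z^2+3),\quad\mathrm{cum}(z,z^4)=4(Z^3+3Z),\quad\mathrm{cum}(z,z^2,z^3)=18Z^2+12.$$
At this order $Z$ has standard Normal moments, so the first and third expressions have means $60$ and $30$. In the second, one factor $Z$ is paired with $Y_4$, leaving $\mathrm E(12Z^2+12)=24$. The total contribution is
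$$(-30+36-30)\,e\,\partial_1v=(\kappa^2)'(\psi_i)|\nabla\psi_i|^5\,\partial_1v.\qquad\square$$

LEMMA 6. *Let a uniformly regular model with Fisher metric $g$ be given, and let $\beta,\delta>0$. An independent Gaussian observation can be adjoined so that the resulting model is uniformly regular, has Fisher metric $(1+\beta)g$ and is $\delta$-oscillating for $\pi$.*

PROOF. Distances and norms on $M$ refer to $(1+\beta)g$. We choose a small $r>0$, then a large integer $n$, and finally the curve $\gamma$.

Let $\{\xi_i\}$ be a maximal $r$-separated set. By (A2), the map $\iota(\theta)=p(x^{(n)}|\theta)^{1/2}$ into $L^2$ is smooth with bounded derivatives of each order. It induces the metric $ng/4$. Put
$$\phi_i(\theta)=\langle\iota(\theta),\iota(\xi_i)\rangle=\rho(\theta,\xi_i)^n.$$
By (A3) and the volume bound, for large $n$ and all $i$,
$$\sum_{j\ne i}\phi_j(\xi_i)\le1,\qquad\{\phi_i\ge1/4\}\subset B(\xi_i,r/3).$$
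Schur's test shows that $T=(\langle\,\cdot\,,\iota(\xi_i)\rangle)_i$ is an operator into $\ell^2$ with $\|T\|^2\le2$. Define
$$\Psi_0=(4\beta/n)^{1/2}(I-T^*T/2)^{1/2}\iota,\qquad\psi_i=(2\beta/n)^{1/2}\phi_i.$$
The map $(\Psi_0,\psi_1,\psi_2,\ldots)$ induces exactly the metric $\beta g$.

Put $t_0=(2\beta/n)^{1/2}/2$. For $K>0$, choose a smooth curve of unit speed with $\gamma(t)=(t,0)$ for $t\le t_0/2$, with curvature compactly supported in $(t_0/2,\infty)$, and with
$$|\kappa|\le1,\qquad(\kappa^2)'(t_0)=K.$$
Define $\Psi$ as in Lemma 5. Locally at most one coordinate is bent, so $\Psi$ has bounded derivatives of each order and still induces $\beta g$.

Write $\Psi$ in an orthonormal basis and adjoin $\zeta\sim\mathrm N(\Psi(\theta),I)$. Its density relative to a standard Gaussian sequence $\zeta^0$ is $\exp\{\langle\zeta,\Psi\rangle-|\Psi|^2/2\}$. The Gaussian series $\langle\zeta^0,\Psi(\cdot)\rangle$ converges almost surely in each $W^{k,2}(B_\theta)$. Its norm has uniformly bounded second moment, and hence uniform Gaussian tails. Sobolev embedding gives (A2). Conditions (A1) and (A3) are inherited, since the metric is only rescaled and the affinity decreases.

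Suppose now that $|\nabla v(\theta)|\ge\delta[v]_\theta>0$, and choose $\xi_i$ within distance $r$ of $\theta$. Use normal coordinates $t$ at $\xi_i$, and let $e$ be the unit vector in the direction of $dv(\theta)$. We take $r<1/4$ so small that the metric is nearly Euclidean on $B(\xi_i,r)$ and $dv$ varies there by at most $\delta[v]_\theta/4$. This choice is independent of $v$ and $\theta$.

Uniformly in $i$, we have $\log\rho(t,\xi_i)=-b_1|t|^2+O(|t|^3)$ with gradient $-2b_1t+O(|t|^2)$, where $b_1=1/\{8(1+\beta)\}$. Hence the ray in direction $-e$ contains a point $\theta'$, at distance asymptotic to $\{\log2/(b_1n)\}^{1/2}$, at which
$$\psi_i(\theta')=t_0,\qquad\nabla\psi_i(\theta')=b_2e+o(1),\qquad b_2=(2\beta b_1\log2)^{1/2}.$$
The error is uniform as $n\to\infty$. For a large fixed $n$, therefore,
$$|\nabla\psi_i|^4\langle\nabla\psi_i,\nabla v\rangle(\theta')\ge\tfrac12b_2^5\delta[v]_\theta.$$

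Choose $K$ with $Kb_2^5\delta/2\ge C+2$, where $C$ is the constant in (14). Near $\theta'$, the sum in (14) has Lipschitz constant at most $C_\gamma[v]_\theta$. Thus $\mathcal Av\ge[v]_\theta$ on a ball about $\theta'$ whose radius is independent of $v$ and $\theta$. □

Combining these results gives the characterization.

THEOREM 4. *Let $(M,g)$ be the manifold of a uniformly regular model, and let $\pi$ be the Jeffreys prior or any other moderate prior. Let $\mathcal C$ be the class of uniformly regular models whose Fisher metric is a constant multiple of $g$. The following are equivalent.*

(a) *$(M,g,\pi)$ is stably transient.*

(b) *There is one smooth prior that eventually dominates $\pi$ in every model in $\mathcal C$.*

(c) *In every model in $\mathcal C$, some prior eventually dominates $\pi$.*

PROOF. Theorem 1 gives (a)⇒(b), and (b)⇒(c) is immediate. Suppose that (a) fails. Fix $\beta>0$, and take $\delta_0$ from Theorem 3 for $(M,(1+\beta)g,\pi)$. Lemma 6 gives a $\delta_0$-oscillating model with this metric. By Theorem 3, no prior eventually dominates $\pi$ in that model. □

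**4. Examples.** The first example shows that a Green function is not sufficient, even when the observation is a finite-dimensional Normal vector. The other two apply the positive results.

EXAMPLE 1 (*A perturbed Normal location model*). Let $\theta\in\mathbb R^d$, and observe independent variables
$$x_j\sim\mathrm N(\theta^j,1),\qquad x_{d+j}\sim\mathrm N(K^{-2}\sin K\theta^j,1),\qquad j=1,\ldots,d,$$
where $K\ge1$ is known. Replace each $\theta^j$ by arc length $s^j$ along the curve $t\mapsto(t,K^{-2}\sin Kt)$. The Fisher metric becomes Euclidean, and $\pi_{\mathrm J}=ds$. The model is uniformly regular, because the mean has bounded derivatives and $\rho\le\exp(-|s-s'|^2/16)$. By Theorem 2(ii), it is not stably transient.

The curve satisfies $|\kappa|\le1$ and $(\kappa^2)'=K\sin2Kt+O(K^{-1})$. Given $\theta$ and $v$, there is a point $\theta'$ within distance $C/K$ at which each $\sin2K\theta'^j$ equals $\pm1$, with the sign of $\partial v(\theta)/\partial s^j$. Lemma 5 with $\psi_j=s^j$ gives
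$$\mathcal Av(\theta')\ge K|\nabla v(\theta)|-C[v]_\theta,$$
where $C$ is independent of $K$. The constant $\delta_0$ is also independent of $K$. As at the end of Lemma 6, the model is $\delta_0$-oscillating when $K$ is large.

Consequently, no prior eventually dominates the Jeffreys prior. For $d\ge3$ a Green function exists, and the Green prior of [13] is Stein's prior $|s|^{2-d}ds$. For infinitely many $N$, its risk exceeds the Jeffreys risk somewhere.

In the unperturbed Normal model, Stein's prior dominates for every $N$ [11]. The two model manifolds are isometric. Thus no property of $(M,g)$ can characterize eventual domination in each individual model, which is why Theorem 4 refers to the class $\mathcal C$.

EXAMPLE 2 (*Location-scale models*). Consider $\sigma^{-1}p((x-\mu)/\sigma)$, where $p$ is a Normal, logistic or Student density. After rescaling $\mu$, the metric is $a(d\mu^2+d\sigma^2)/\sigma^2$ for a constant $a>0$. By invariance, (A2) need only be checked at $(0,1)$. There the derivatives of $\ell$ are locally bounded by $C(1+x^2)$, $C(1+|x|)$ and $C$, respectively.

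For (A3), it suffices to compare the laws $P$ at $(0,1)$ and $P'$ at $(\mu,\sigma)$ with $\sigma\le1$. In the original coordinates, apply $\rho\le P(I)^{1/2}+P'(I^c)^{1/2}$ to $I=\{|x-\mu|\le\sigma^{1/2}\}$ and to $I=\{|x|>|\mu|/2\}$. This bounds $\rho$ by a constant times a negative power of $|\mu|+1/\sigma$, so $\rho$ decays exponentially in the distance. The local expansion of $\rho$ and compactness complete (A3).

Theorem 2(i) applies to the Jeffreys prior. Now take the right invariant prior $\pi=\sigma\pi_{\mathrm J}$, for which asymptotic improvements were obtained in [14]. Then
$$a\Delta_\pi=\sigma^2(\partial_\mu^2+\partial_\sigma^2)+\sigma\partial_\sigma.$$
Here $\lambda_0=0$, as the test functions $\chi(\mu/L')\chi(L^{-1}\log\sigma)$ show when $L'\to\infty$ and then $L\to\infty$. Put
$$r=(\mu^2+\sigma^2)^{1/2},\qquad t=\sigma/r\in(0,1],\qquad u=r^{-1/2}(1-t^{1/2}/4).$$
Direct differentiation gives
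$$-a\Delta_\pi u=r^{-1/2}\big\{\tfrac1{16}t^{1/2}+\tfrac14(t^2-t^{5/2})\big\}\ge\tfrac1{16}t^{1/2}u.$$
Also $|\nabla^k\log r|\le C_kt$ and $|\nabla^k\log t|\le C_k$, so $|\nabla^k\log u|\le C_kt^{1/2}$ for $k\ge1$. Hence (2) holds, and stable transience is strictly weaker than $\lambda_0>0$.

Lemma 3 applies directly to $f=\log u$ and gives
$$N^2\{R_N(\theta,\pi)-R_N(\theta,u\pi)\}\ge\{(16a)^{-1}-CN^{-1/4}\}\,t^{1/2}.$$
Thus the explicit prior $u\,\sigma^{-1}d\mu\,d\sigma$ improves on the best invariant predictive distribution at every parameter value for all large $N$.

EXAMPLE 3 (*Wishart models with additional measurements*). Consider the $n\times n$ Wishart model $W_n(m,\Sigma)$ with $m\ge n\ge2$. If $e^{t_j}$ are the eigenvalues of $\Sigma^{-1}\Sigma'$, then
$$\mathrm{dis}(\Sigma,\Sigma')^2=\frac m2\sum_jt_j^2,\qquad\rho(\Sigma,\Sigma')=\prod_j\cosh(t_j/2)^{-m/2}.$$
Near $\Sigma=I$, the derivatives of $\ell$ are bounded by $C(1+\mathrm{tr}X)$. By invariance, the model is uniformly regular. Its manifold is the product of a line and a symmetric space of noncompact type, so $\lambda_0>0$ for the Jeffreys prior.

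Suppose that each Wishart matrix is accompanied by an independent Normal vector with identity covariance, whose mean is any smooth function of $\Sigma$ with bounded covariant derivatives of each positive order. The group structure is then lost in general. The enlarged model is still uniformly regular, and its Fisher metric is comparable to the original one, so $\lambda_0$ remains positive. By Theorems 1 and 2, its Jeffreys prior is eventually dominated.
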